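\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\HH}{{\mathbb H}}
\renewcommand{\O}{{\mathcal O}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Fl}{\operatorname{F\ell}}
\newcommand{\GW}{\operatorname{GW}}
\newcommand{\W}{\operatorname{W}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\col}{\mathrm{col}}
\newcommand{\row}{\mathrm{row}}
\newcommand{\hook}{\mathrm{hook}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Schubert calculus in Hermitian $K$-theory]
{Schubert calculus in the Hermitian $K$-theory of Grassmannians}
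\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the multiplication in the total Witt and
Grothendieck-Witt rings of every Grassmannian over a field of
characteristic different from two. In the Witt ring, the basis of
Balmer and Calm\`es obeys the classical Littlewood-Richardson rule for
halved diagrams, with no terms of higher codimension. In the
Grothendieck-Witt ring such terms do occur. They are all hyperbolic,
and we give a residue formula for them.
\end{abstract}

\maketitle

\section{Introduction}

Fix a field $k$ of characteristic different from two, and let
$X=\Gr(d,k^n)$ with $0<d<n$. Complexes of vector bundles on $X$ with a
non-degenerate form give rise to the Grothendieck-Witt groups
$\GW^i(X,\O(t))$ and their quotients, the Witt groups $\W^i(X,\O(t))$.
Here $i\in\Z/4$ and $t\in\Z/2$. In this paper we compute all products
among these groups.

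The additive structure is known. Balmer and Calm\`es \cite{BC} proved
that the Witt groups have a basis over $\W(k)$ of classes
$\sigma_\Lambda$ indexed by \emph{even} Young diagrams. The class
$\sigma_\Lambda$ is pushed forward from a resolution of the Schubert
variety of $\Lambda$. Zibrowius compared these groups with topological
$KO$-theory \cite{Z1}, and the Grothendieck-Witt groups were computed
by Huang and Xie \cite{HX}.

The closest earlier work on products is Wendt's oriented Schubert
calculus \cite{We1,We2}. An even diagram is obtained from a partition
$\lambda$ by replacing each box with a $2\times2$ block and possibly
attaching a full row, column, or hook. Wendt determined the Chow-Witt
ring of $X$, and showed that in cohomology with coefficients in the
Witt sheaf the doubled diagrams multiply by the Littlewood-Richardson
rule for the partitions $\lambda$. The rational cohomology of real
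Grassmannians behaves in the same way; see \cite{FM}. Wendt relates
his classes to those of Balmer and Calm\`es through the Gersten-Witt
spectral sequence. However, Witt groups are only filtered by
codimension, and their degree is defined modulo four. A product of
basis elements of codimensions $p$ and $q$ could therefore have terms
in each of the codimensions $p+q$, $p+q+4$, $p+q+8,\dots$, and a
theory graded by codimension sees only the first of these.

Our first main result (Theorem~\ref{thm_witt}) is that all the later
terms vanish in the Witt ring. If $\sigma_\lambda$ denotes the suitably
normalized class of the doubled diagram of $\lambda$, then
\[ \sigma_\lambda\,\sigma_\mu=\sum_\nu c^\nu_{\lambda\mu}\,\sigma_\nu ,\]
where the $c^\nu_{\lambda\mu}$ are the classical Littlewood-Richardson
coefficients. We also find the products involving the other even
diagrams. Our second main result (Theorem~\ref{thm_gw}) is the complete
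multiplication table of the Grothendieck-Witt ring. Here the
coefficient of $\sigma_\nu$ is a quadratic form with Witt class
$c^\nu_{\lambda\mu}$, and it can be non-zero in higher codimension. Its
rank and the remaining hyperbolic terms are given by explicit residues.
This last formula involves signs, and we do not claim a positive rule
for the hyperbolic part.

The proof rests on the fact that the Euler class of $U^\vee\otimes E$,
for $U$ of rank two, is a polynomial in the Euler class of $U^\vee$ of
the same degree as in cohomology. Rank two bundles play the role of
line bundles here, as in the work of Panin and Walter \cite{PW} and of
Ananyevskiy \cite{A}.

Section~\ref{sec_witt} recalls what we need about Witt groups. In
Section~\ref{sec_pont} we construct the polynomial just mentioned and
derive a Gysin formula, which gives the rule for the Witt ring in
Section~\ref{sec_rule}. Section~\ref{sec_dual} constructs a basis of
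$K_0(X)$ that duality permutes up to sign. In Section~\ref{sec_gw} we
use it to lift the rule to the Grothendieck-Witt ring.

\section{Witt groups and even diagrams}
\label{sec_witt}

We begin with notation and standard facts. A \emph{variety} is a
smooth connected quasi-projective $k$-scheme. Let $L$ be a line bundle
on a variety $Y$. The groups $\GW^i(Y,L)$ and $\W^i(Y,L)$ are generated
by \emph{symmetric spaces}, that is, bounded complexes $E$ of vector
bundles with a symmetric isomorphism $E\to\Hom(E,L)[i]$ in the derived
category \cite{Wa,S}. We omit $L$ when it is trivial. These groups have
pullbacks and are homotopy invariant. The tensor product gives
associative products which add degrees and multiply twists, and which
commute up to sign \cite{GN,S}. Untwisted classes of degree zero are
central, and classes of even degree commute with each other.

Multiplication by the unit form on $\O[2]$ identifies the degrees $i$
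and $i+4$. Multiplication by the $M^{\otimes2}$-valued form on a line
bundle $M$ identifies the twists $L$ and $L\otimes M^{\otimes 2}$. We
write $x\sim y$ if two Witt classes correspond under such
identifications together with an isomorphism of twisting bundles; see
\cite{BC2}. This relation is compatible with products and pullbacks.
For classes in the same group it means that $y=\alpha x$ with $\alpha$
a \emph{rank one form}, i.e.\ the class in $\W^0(Y)$ of a symmetric
line bundle. In particular $x\sim-x$. On a flag bundle over $Y$ every
rank one form comes from $Y$. On a tower of Grassmann bundles over $k$
the rank one forms are therefore the classes $\langle u\rangle$,
$u\in k^\times$.

If $x$ has even degree, then the two periodicities carry $x^2$ to a
canonical element of $\W^0(Y)$, which we also call $x^2$. This element
depends only on the $\sim$-class of $x$, because the square of a form
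on a line bundle is carried to $1$.

For a proper map $f:Z\to Y$ of relative dimension $c$, Calm\`es and
Hornbostel \cite{CH} construct a pushforward
\[ f_*:\W^{i+c}(Z,\omega_f\otimes f^*L)\to\W^i(Y,L),\qquad
\omega_f=\omega_Z\otimes f^*\omega_Y^{-1}. \]
It takes a symmetric space on $E$ to a symmetric space on $Rf_*E$. Up
to $\sim$, it is compatible with composition and satisfies the
projection formula. When we push a class forward, we first move it by
$\sim$ into the required group. For a flag bundle $f$, the result is
well defined up to $\sim$.

A vector bundle $V$ of even rank $2r$ has an Euler class
$e(V)\in\W^{2r}(Y,\det V^\vee)$. It is the class of the Koszul complex
of any section \cite{FS}. Taking the zero section shows that it is
represented by $\bigwedge^rV^\vee[r]$ with the exterior product as its
form. We use the following properties.
\begin{enumerate}
\item[(E1)] $e(V)\sim e(V')\,e(V/V')$ for a subbundle $V'$ of even rank
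\cite{FS}.
\item[(E2)] $e(V\otimes M)\sim e(V)$ for a line bundle $M$. This is
clear from the representative above.
\item[(E3)] If a section of $V$ has a smooth zero scheme
$i:Z\to Y$ of codimension $2r$, then $e(V)\sim i_*(1)$ \cite{CH,FS}.
If it has no zeros, then $e(V)=0$.
\end{enumerate}

Let $S$ and $Q$ be the tautological subbundle and quotient bundle on
$X$, and put $\O(1)=\det S^\vee$. Let $\Lambda$ be a Young diagram in
the rectangle with $d$ rows and $n-d$ columns. Choose
$0=d_0<d_1<\dots<d_\ell=d$ so that the rows $d_{i-1}+1,\dots,d_i$ form
the maximal \emph{blocks} of equal rows, and put
\[ g_i=d_i-d_{i-1},\qquad m_i=\Lambda_{d_i}+d-d_i .\]
The tower of Grassmann bundles
\[ Z_\Lambda=\{S_1\subset\dots\subset S_\ell \mid \dim S_i=d_i,\
S_i\subset k^{n-m_i}\} \]
resolves the Schubert variety of $\Lambda$, through the map
$f_\Lambda:Z_\Lambda\to X$ which remembers $S_\ell$.

The diagram $\Lambda$ is \emph{even} if every maximal straight segment
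of its boundary that is not on the border of the rectangle has even
length. Put $a=\lfloor d/2\rfloor$ and $b=\lfloor(n-d)/2\rfloor$. An
even diagram consists, in a unique way, of a \emph{frame} $\theta$ and
the doubled diagram of a partition $\lambda$. The frame is empty, the
first column, the first row, or their union. We write
$\Lambda=(\theta,\lambda)$. The possibilities are as follows.
\[
\begin{array}{c|c|c|c|c}
\theta & \text{occurs if} & \lambda\text{ fits in } R_\theta
& t(\Lambda) & X_\theta\\ \hline
\emptyset & \text{always} & a\times b & 0 & X\\
\col & d\text{ even} & a\times\lfloor\frac{n-d-1}{2}\rfloor & 1
& \{S\subset k^{n-1}\}\\
\row & n-d\text{ even} & \lfloor\frac{d-1}{2}\rfloor\times b & 1
& \{k^1\subset S\}\\
\hook & d,\ n-d\text{ odd} & a\times b & 0
& \{k^1\subset S\subset k^{n-1}\}
\end{array}
\]
Here $X_\theta$ is the Schubert variety of the frame. It is a smaller
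Grassmannian, and $Z_{(\theta,\lambda)}$ is also the resolution
attached to the doubled diagram of $\lambda$ in $X_\theta$.

For even $\Lambda$ the bundle
$\omega_{f_\Lambda}\otimes f_\Lambda^*\O(t(\Lambda))$ has a square
root. Pushing it forward gives a symmetric space on $X$, and hence a
class $\sigma_\Lambda\in\GW^{|\Lambda|}(X,\O(t(\Lambda)))$. This class
is defined up to a factor $\langle u\rangle$. We use the same symbol
for its Witt class, and abbreviate
$\sigma_\lambda=\sigma_{(\emptyset,\lambda)}$ and
$\sigma_\theta=\sigma_{(\theta,\emptyset)}$.

\begin{thm}[Balmer and Calm\`es \cite{BC}]
\label{thm_bc}
The $\W(k)$-module $\W^i(X,\O(t))$ is free on the classes
$\sigma_\Lambda$ with $\Lambda$ even, $|\Lambda|\equiv i\pmod 4$, and
$t(\Lambda)\equiv t\pmod 2$. More generally, for any variety $Y$,
multiplication by these classes gives an isomorphism
\[ \bigoplus_{t(\Lambda)\equiv t}\W^{i-|\Lambda|}(Y)
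\longrightarrow\W^i(Y\times X,\O(t)). \]
\end{thm}

\section{Pontryagin polynomials}
\label{sec_pont}

This section attaches a polynomial over $\W^0(Y)$ to each vector bundle
on a variety $Y$, and uses it to compute pushforwards. For a bundle $U$
of rank two we put
\[ \eps(U)=e(U^\vee)\in\W^2(Y,\det U),\qquad
z(U)=\eps(U)^2\in\W^0(Y). \]
The class $\eps(U)$ is carried by $U[1]$. By (E2), $z(U)$ does not
change when $U$ is tensored by a line bundle. In particular
$z(U^\vee)=z(U)$.

Let $E$ be a bundle of rank $r\geq2$ on $Y$. Let $\pi:\Gr(2,E)\to Y$ be
the Grassmann bundle, with tautological subbundle $U$. Then
$\omega_\pi=(\det U)^r\otimes(\det E)^{-2}$. On $\PP(U)$ let
$L_1\subset U$ be the tautological line and $L_2=U/L_1$. We say that a
bundle $V$ on $\Gr(2,E)$ has \emph{degree $J$} if its pullback to
$\PP(U)$ has a filtration with quotients
$L_1^{J-j}\otimes L_2^{j}\otimes V_j$, $0\leq j\leq J$, where the $V_j$
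are bundles on $Y$. We call $V_J$ the \emph{top} of $V$. Under tensor
products, degrees add and tops multiply.

\begin{lemma}
\label{lemma_bott}
Let $J\equiv r\pmod2$. Let $x$ be a Witt class on $\Gr(2,E)$ of degree
$2J$, whose twist is $(\det U)^J$ times the square of a line bundle
from $Y$. Suppose that $x$ is carried by $V[J]$, where $V$ has degree
$J$. If $J<r-2$, then $\pi_*x=0$. If $J=r-2$ and the top of $V$ is a
line bundle, then $\pi_*x\in\W^0(Y)$ is a rank one form.
\end{lemma}
\begin{proof}
Up to a line bundle from $Y$, the class $\pi_*x$ is carried by
$R\pi_*(V\otimes(\det U)^{(r-J)/2})[J]$. We may compute this complex
after pulling back to $\PP(U)$. This variety is the
$\PP^{r-2}$-bundle $\PP(E/L_1)$ over $\PP(E)$, with tautological line
$L_2$. The derived direct image of $L_2^j$ on $\PP(E)$ is zero for
$1\leq j\leq r-2$, and is $\det(E/L_1)[2-r]$ for $j=r-1$.

The exponents of $L_2$ in our filtration run from $(r-J)/2$ to
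$(r+J)/2$. If $J<r-2$, no quotient contributes. If $J=r-2$, only
$L_1\otimes L_2^{r-1}\otimes V_J$ contributes, and the complex is the
line bundle $\det E\otimes V_J$ placed in degree zero.
\end{proof}

\begin{prop}
\label{prop_pont}
Let $E$ be a bundle on $Y$ of rank $r=2m+\delta$, where
$\delta\in\{0,1\}$. There is a unique monic polynomial
$P_E\in\W^0(Y)[T]$ of degree $m$ such that
\begin{equation}
\label{eqn_pont}
e(U^\vee\otimes E)\sim\eps(U)^\delta\,P_E(z(U))
\end{equation}
for every bundle $U$ of rank two on a variety over $Y$.
\end{prop}
\begin{proof}
Choose $M>m$. We first treat the tautological bundle $U$ on
$G=Y\times\Gr(2,k^{2M+1})$, and write $\eps=\eps(U)$ and $z=z(U)$. The
even diagrams for this Grassmannian are the rectangles $(j,j)$ with
$0\leq j<2M$. By (E1) and (E3), their classes are $\eps^j$ up to
$\sim$, and $\eps^{2M}=0$. Theorem~\ref{thm_bc} therefore shows that
the classes $\eps^\delta z^j$, $0\leq j<M$, form a $\W^0(Y)$-basis of
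$\W^{2\delta}(G,(\det U)^\delta)$. So we can write
\[ e(U^\vee\otimes E)\sim\eps^\delta\sum_{j=0}^{M-1}c_jz^j,
\qquad c_j\in\W^0(Y). \]

By Lemma~\ref{lemma_bott}, $\pi_*(\eps z^j)$ is zero for $j<M-1$ and is
a rank one form for $j=M-1$. Hence
\[ c_j\sim\pi_*\big(\eps^{1-\delta}z^{M-1-j}\,e(U^\vee\otimes E)\big). \]
The class on the right is carried by a shift of
$U^{\otimes(2M-1-2j-\delta)}\otimes\bigwedge^r(U\otimes E^\vee)$. This
bundle has degree $2M-1+2(m-j)$ and top $\det E^\vee$. Applying the
lemma again, with the trivial bundle of rank $2M+1$ as the ambient
bundle, we find that $c_j=0$ for $j>m$ and that $c_m$ is a rank one
form. Thus $P_E=c_m^{-1}\sum c_jT^j$ satisfies (\ref{eqn_pont}) on $G$.

Two monic polynomials of degree $m$ with this property differ by a rank
one form from $Y$, which is $1$ by comparison of leading coefficients.
This proves uniqueness. By restriction to smaller Grassmannians it also
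shows that $P_E$ is independent of $M$.

Finally, any bundle of rank two on a quasi-projective variety becomes a
subbundle of a trivial bundle after tensoring by a line bundle. The
general case therefore follows by pullback from $G$ and (E2).
\end{proof}

We call $P_E$ the \emph{Pontryagin polynomial} of $E$. By uniqueness it
commutes with pullback. It equals $1$ when $E$ is a line bundle. When
$E$ has rank two it equals $T-z(E)$, since $E^\vee\otimes E$ has a
section without zeros. For an exact sequence $0\to E'\to E\to E''\to0$,
property (E1) and uniqueness give
\begin{equation}
\label{eqn_whitney}
P_E=T^{\delta'\delta''}P_{E'}\,P_{E''},
\end{equation}
where $\delta'$ and $\delta''$ are the parities of the ranks of $E'$
and $E''$. Define classes in $\W^0(Y)$ by
\[ P_E=\sum_{i=0}^m(-1)^ip_i(E)\,T^{m-i},\qquad
\frac{T^m}{P_E}=\sum_{j\geq0}h_j(E)\,T^{-j}, \]
and put $s_\lambda(E)=\det(h_{\lambda_i+j-i}(E))$. Then $s_\lambda(E)$
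is the image of the Schur function $s_\lambda$ under the ring
homomorphism that sends the $i$-th elementary symmetric function to
$p_i(E)$ \cite[I.3]{M}.

Let $\rho:\Fl_2(E)\to Y$ be the bundle of flags
$E_1\subset\dots\subset E_m\subset E$ with $E_i$ of rank $2i$. Put
$\eps_i=\eps(E_i/E_{i-1})$ and $z_i=z(E_i/E_{i-1})$. The next formula is
obtained by the iterated coefficient extraction that is familiar from
cohomology \cite{DP}.

\begin{prop}
\label{prop_gysin}
For any partition $\lambda$ with at most $m$ parts we have
\[ \rho_*\Big(\prod_{i=1}^m\eps_i^{\,2\lambda_i+r-2i}\Big)\sim
s_\lambda(E). \]
\end{prop}
\begin{proof}
On $\Gr(2,E)$ consider the $\W^0(Y)$-linear map
$\gamma_E(x)=\pi_*(\eps^\delta x)$ from $\W^0(\Gr(2,E))$ to $\W^0(Y)$,
defined with one fixed identification of twists. By
Lemma~\ref{lemma_bott} it kills $z^j$ for $j<m-1$, and we can rescale
it by a rank one form so that $\gamma_E(z^{m-1})=1$. The inclusion
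$U\subset E$ is a section of $U^\vee\otimes E$ without zeros, so
$\gamma_E$ kills all multiples of $P_E(z)$. Division with remainder now
shows that, for any polynomial $f$ over $\W^0(Y)$,
\[ \gamma_E(f(z))=[T^{-1}]\,\frac{f(T)}{P_E(T)} ,\]
where the fraction is expanded in descending powers of $T$.

The variety $\Fl_2(E)$ is the tower of the Grassmann bundles
$\Gr(2,E/E_{i-1})$. By (\ref{eqn_whitney}) we have
$P_{E/E_{i-1}}=P_E/\prod_{j<i}(T-z_j)$. Since
$\eps_i^{2\lambda_i+r-2i}\sim\eps_i^\delta z_i^{\lambda_i+m-i}$, the
projection formula shows that our pushforward is, up to $\sim$,
\[ [T_1^{-1}\cdots T_m^{-1}]\ \prod_{j<i}(T_i-T_j)\,
\prod_{i=1}^m\frac{T_i^{\lambda_i+m-i}}{P_E(T_i)} . \]
The first product is $\det(T_i^{j-1})$, so this coefficient equals
$\det(h_{\lambda_i+j-i}(E))$.
\end{proof}

\begin{cor}
\label{cor_square}
If $E$ has rank $2m$, then $e(E)^2=e(E^\vee)^2=p_m(E)$.
\end{cor}
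\begin{proof}
The case $\lambda=\emptyset$ of the proposition shows that $\rho^*$ is
injective on $\W^0(Y)$. By (E1) and (\ref{eqn_whitney}), all three
classes pull back to $z_1\cdots z_m$.
\end{proof}

\section{The rule for the Witt ring}
\label{sec_rule}

We return to the Grassmannian $X$. Our first task is to express its
basis elements in terms of the classes $s_\lambda(S)$.

\begin{thm}[Giambelli formula]
\label{thm_giambelli}
For every even diagram $(\theta,\lambda)$ we have
$\sigma_{(\theta,\lambda)}\sim\sigma_\theta\,s_\lambda(S)$ in the Witt
ring.
\end{thm}
\begin{proof}
Suppose first that $\Lambda=(\emptyset,\lambda)$. Let $q:Y\to X$ be the
bundle of flags $S_1\subset\dots\subset S_\ell=S$ of ranks
$d_1,\dots,d_\ell$, and put $G_i=S_i/S_{i-1}$. All ranks $g_i$ are
even, except that $g_\ell$ is odd when $d$ is odd. In that case
$m_\ell=0$.

We obtain $Z_\Lambda$ from $Y$ by imposing the conditions
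$S_i\subset k^{n-m_i}$ in order. Given the earlier conditions, the
$i$-th is the vanishing of a section of
$\Hom(G_i,k^n/k^{n-m_i})$. Each successive zero scheme is a tower of
Grassmann bundles of the expected dimension. By (E1), (E3), and the
projection formula, the unit of $Z_\Lambda$ therefore pushes forward to
\[ y=\prod_{m_i>0}e(G_i^\vee)^{m_i} \]
on $Y$. The twist of $y$ agrees with
$\omega_q=\bigotimes_i(\det G_i)^{d-d_i-d_{i-1}}$ modulo squares, so
$\sigma_\lambda\sim q_*y$.

The map $\tau:\Fl_2(S)\to Y$ is the fiber product of the bundles
$\Fl_2(G_i)$. For $1\leq j\leq a$ let $i(j)$ be the block containing
row $2j$. Proposition~\ref{prop_gysin} for the empty partition, applied
to each $G_i$, gives $\tau_*\big(\prod_j\eps_j^{d_{i(j)}-2j}\big)\sim1$.
Moreover $\tau^*y\sim\prod_j\eps_j^{m_{i(j)}}$, and
$m_{i(j)}+d_{i(j)}=2\lambda_j+d$. It follows that
\[ \sigma_\lambda\sim(q\tau)_*\Big(\prod_{j=1}^a
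\eps_j^{\,2\lambda_j+d-2j}\Big)\sim s_\lambda(S), \]
by a second application of Proposition~\ref{prop_gysin}.

For a general frame, let $\iota:X_\theta\to X$ be the inclusion and let
$S'$ be the tautological subbundle of the Grassmannian $X_\theta$. The
case just proved gives
$\sigma_{(\theta,\lambda)}\sim\iota_*s_\lambda(S')$. The bundle
$\iota^*S$ is either $S'$ or an extension of $S'$ by a trivial line
bundle. Hence $\iota^*s_\lambda(S)=s_\lambda(S')$ by
(\ref{eqn_whitney}), and the projection formula finishes the proof.
\end{proof}

We fix the classes of the non-empty frames arbitrarily. From now on we
choose the factors $\langle u\rangle$ in the other classes so that
$\sigma_\lambda=s_\lambda(S)$ and
$\sigma_{(\theta,\lambda)}=\sigma_\theta\,s_\lambda(S)$ in the Witt
ring. We put $\sigma_{(\theta,\nu)}=0$ if $\nu\not\subset R_\theta$.
Recall that $c^\nu_{\lambda\mu}$ counts the semistandard tableaux of
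shape $\nu/\lambda$ and content $\mu$ whose words are lattice words
\cite[I.9]{M}. In particular it is zero unless $|\nu|=|\lambda|+|\mu|$.

\begin{thm}
\label{thm_witt}
In the total Witt ring of $X$ we have
\begin{equation}
\label{eqn_lr}
\sigma_{(\theta,\lambda)}\,\sigma_\mu=
\sum_{\nu\subset R_\theta}c^\nu_{\lambda\mu}\,\sigma_{(\theta,\nu)}
\end{equation}
for every frame $\theta$. The non-empty frames, whenever they occur,
satisfy
\begin{equation}
\label{eqn_frames}
\sigma_\col^2=\sigma_{(1^a)},\qquad
\sigma_\row^2=\langle-1\rangle^b\,\sigma_{(b)},\qquad
\sigma_\col\,\sigma_\row=0,\qquad\sigma_\hook^2=0 .
\end{equation}
Since $\sigma_{(\theta,\lambda)}=\sigma_\theta\,\sigma_\lambda$, these
formulas determine all products of basis elements.
\end{thm}
\begin{proof}
Equation (\ref{eqn_whitney}) gives $P_S\,P_Q=T^{a+b}$. Therefore
$h_j(S)=(-1)^jp_j(Q)$, which is zero for $j>b$. Also $p_i(S)=0$ for
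$i>a$. The two Jacobi-Trudi formulas now show that $s_\nu(S)=0$ unless
$\nu$ fits in $a\times b$. Applying this to $X_\theta$ and pushing
forward, we get $\sigma_\theta\,s_\nu(S)=0$ unless
$\nu\subset R_\theta$. So (\ref{eqn_lr}) follows from
Theorem~\ref{thm_giambelli} and the identity
$s_\lambda s_\mu=\sum c^\nu_{\lambda\mu}s_\nu$.

By (E3) we have $\sigma_\col\sim e(S^\vee)$ and $\sigma_\row\sim e(Q)$.
By Corollary~\ref{cor_square} their squares are
$p_a(S)=s_{(1^a)}(S)$ and $p_b(Q)=(-1)^bs_{(b)}(S)$.

For the last two identities, choose $g\in\operatorname{SL}_n(k)$ with
$g\,k^1\not\subset k^{n-1}$. Since $g$ is a product of elementary
matrices, it acts trivially on the Witt and Grothendieck-Witt groups by
homotopy invariance. But $X_\col\cap gX_\row$ and
$X_\hook\cap gX_\hook$ are empty, and a tensor product of complexes
with disjoint supports is acyclic.
\end{proof}

In particular the total Witt ring is graded by codimension. Its subring
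$\W^0(X)$ is the Chow ring of $\Gr(a,k^{a+b})$ tensored with $\W(k)$,
with $\sigma_\lambda$ corresponding to the Schubert class of $\lambda$.

\section{Duality in $K$-theory}
\label{sec_dual}

To pass to Grothendieck-Witt groups we must know how duality acts on
$K_0(X)$. The use of this action in the study of Witt rings of
homogeneous spaces is due to Zibrowius \cite{Z2}, building on work of
Bousfield. We will describe it by an explicit basis.

Let $A$ be the rational Chow ring of $X$, and let $y\mapsto\bar y$ be
multiplication by $(-1)^j$ in codimension $j$. For $t\in\Z$, embed
$K_0(X)$ in $A$ by $E\mapsto\ch(E)\,e^{-t\,c_1(\O(1))/2}$. The image
$K_t$ depends only on the parity of $t$, and the duality
$E\mapsto E^\vee\otimes\O(t)$ becomes $y\mapsto\bar y$. Forgetting the
form defines multiplicative maps
\[ F:\GW^i(X,\O(t))\to K_t ,\]
which are compatible with both periodicities.

Put $v=e^{x/2}$ and $s=v-v^{-1}$. Let $x_1,\dots,x_d$ be the Chern roots
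of $S^\vee$, and put $v_j=e^{x_j/2}$. For power series
$\phi_1,\dots,\phi_d$ in $x$ we write
\[ \phi_1\wedge\dots\wedge\phi_d=\frac{\det(\phi_i(x_j))}{\Delta},
\qquad\Delta=\prod_{i<j}\Big(\frac{v_i}{v_j}-\frac{v_j}{v_i}\Big). \]
Since $\Delta$ is a unit times the Vandermonde determinant of the
$x_j$, this identifies $A$ with $\bigwedge^d(\Q[x]/x^n)$.

Let $N_t$ be the group of integer Laurent polynomials in $v$ whose
exponents are congruent to $d-1+t$ modulo two. The Schur functors of
$S^\vee$ and their twists span $K_0(X)$. By Weyl's character formula,
$K_t$ is therefore the $d$-th exterior power of the image of $N_t$ in
$\Q[x]/x^n$. The group $N_t$ has a basis $B_t$ consisting of the
\emph{pairs}
\[ s^jv,\quad s^jv^{-1}\qquad(j\geq0,\ j\equiv d+t\bmod 2), \]
together with $1$ if $d+t$ is odd. Indeed, $s^jv^{\pm1}$ equals
$v^{\pm(j+1)}$ up to sign and up to monomials whose exponents have
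smaller absolute value.

Modulo $x^n$ the pairs with $j\geq n$ vanish, and the two members of a
pair with $j=n-1$ become equal. Let $B_{t,n}$ be the set of non-zero
images of elements of $B_t$. It is a basis of the image of $N_t$,
because $s^jv$ and $s^jv-s^jv^{-1}=s^{j+1}$ vanish at $x=0$ to orders
$j$ and $j+1$. It consists of pairs and at most two \emph{single}
elements, $1$ and $s^{n-1}v$.

For a $d$-subset $I$ of $B_t$ or $B_{t,n}$, let $\beta_I$ be the wedge
product of its elements in some fixed order. The $\beta_I$ with
$I\subset B_{t,n}$ form a basis of $K_t$. Up to sign, the substitution
$x\mapsto-x$ exchanges the members of each pair and fixes the single
elements. It thus defines an involution $I\mapsto\bar I$ with
$\bar\beta_I=\pm\beta_{\bar I}$.

Write $[j]=s^jv\wedge s^jv^{-1}$. For a partition $\lambda$ with at most
$a$ parts, put
\begin{equation}
\label{eqn_beta}
\beta_\lambda=[2\lambda_1+d-2]\wedge[2\lambda_2+d-4]\wedge\dots\wedge
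[2\lambda_a+d-2a],
\end{equation}
with a final factor $1$ if $d$ is odd.

\begin{prop}
\label{prop_forget}
Up to sign, the classes $F(\sigma_\Lambda)$ with $t(\Lambda)=t$ are
exactly the $\beta_I$ with $I=\bar I\subset B_{t,n}$, each occurring
once. Moreover $F(\sigma_\lambda)=\beta_\lambda$ and
$F(\sigma_{(\theta,\lambda)})=F(\sigma_\theta)\,\beta_\lambda$.
\end{prop}
\begin{proof}
Let $\hat A$ be the multiplicative class of the series $x/s$, so that
$\operatorname{td}=\hat A\,e^{c_1/2}$. The Grothendieck-Riemann-Roch
theorem gives
\begin{equation}
\label{eqn_grr}
F(\sigma_\Lambda)=f_{\Lambda*}\big(\hat A(T_{Z_\Lambda})\big)\big/
\hat A(T_X).
\end{equation}
Factor $f_\Lambda$ through the flag bundle $Y$, as in the proof of
Theorem~\ref{thm_giambelli}. The zero loci contribute a factor
$s(x_j)^{m_i}$ for each $j$ in the $i$-th block. Pushing down from $Y$
divides by the factors of $\Delta$ that join different blocks, and sums
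over the cosets of $\mathfrak S_{g_1}\times\dots\times\mathfrak S_{g_\ell}$
in $\mathfrak S_d$. By Laplace expansion, $F(\sigma_\Lambda)$ is the
wedge product over the blocks of
\begin{equation}
\label{eqn_block}
s^mv^{g-1}\wedge s^mv^{g-3}\wedge\dots\wedge s^mv^{1-g},
\qquad(g,m)=(g_i,m_i).
\end{equation}

We rewrite (\ref{eqn_block}) by unimodular changes of basis, ignoring
signs. If $g$ is even, it becomes
$[m+g-2]\wedge\dots\wedge[m+2]\wedge[m]$. If $g$ is odd, then the block
consists of empty rows or of full rows, since $\Lambda$ is even. For
empty rows $m=0$, and we get $[g-2]\wedge\dots\wedge[1]\wedge1$. For
full rows $m=n-g$, and the factors form a $\Q$-basis of the ideal
$(x^m)\subset\Q[x]/x^n$. Multiplication by $v$ has determinant one on
this ideal. After multiplying all factors by $v$ we get
$s^{n-1}v\wedge[n-3]\wedge\dots\wedge[m]$.

In each case the indices of the pairs are congruent to $d+t(\Lambda)$.
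Hence $F(\sigma_\Lambda)=\pm\beta_I$ for a subset $I=\bar I$ of
$B_{t,n}$. Conversely, a subset with $I=\bar I$ is a union of pairs and
single elements. It comes from exactly one even diagram. The frame is
$\emptyset$ or $\col$ if $s^{n-1}v\notin I$, and $\hook$ or $\row$ if
$s^{n-1}v\in I$, according as $t=0$ or $t=1$. The pairs in $I$ then
determine $\lambda$.

For the empty frame we have found $F(\sigma_\lambda)=\pm\beta_\lambda$.
The sign is positive, because the lowest term of both
$F(\sigma_\lambda)$ and $\beta_\lambda$ is the Schubert class of the
doubled diagram.

By (\ref{eqn_grr}) and the projection formula, the last claim holds if
$\beta_\lambda$ restricts to the corresponding class on $X_\theta$ for
$\lambda\subset R_\theta$. This is clear for $\theta=\col$. For the
other frames we must set $x_d=0$ in (\ref{eqn_beta}). If $d$ is even,
then $\lambda_a=0$, and we write the last pair as $s\wedge v^{-1}$. For
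either parity of $d$, all factors but the last are now divisible by
$s$. Expand the determinant along its last column. Since $\Delta$
specializes to $s(x_1)\cdots s(x_{d-1})$ times the same expression in
$d-1$ variables, we obtain (\ref{eqn_beta}) for $d-1$.
\end{proof}

The $\beta_I$ with $I\subset B_t$ can also be regarded as symmetric
Laurent polynomials in independent variables $v_1,\dots,v_d$. We define
integers $m^L_{IJ}$, which do not depend on $n$, by the finite expansion
\[ \beta_I\,\beta_J=\sum_{L\subset B_{t+t'}}m^L_{IJ}\,\beta_L
\qquad(I\subset B_t,\ J\subset B_{t'}). \]
For $\phi=s^jv^{\pm1}$ put $\phi^*=\pm s^{-j-2}v^{\pm1}$, and put
$1^*=1/x$.

\begin{lemma}
\label{lemma_res}
If $\beta_L=\phi_1\wedge\dots\wedge\phi_d$, then
\[ m^L_{IJ}=\Res_{x_1=0}\cdots\Res_{x_d=0}\
\Delta\,\beta_I\,\beta_J\,\phi_1^*(x_1)\cdots\phi_d^*(x_d)\,
dx_1\cdots dx_d . \]
\end{lemma}
\begin{proof}
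It suffices to show that $\Res\psi\,\phi^*\,dx=\delta_{\psi\phi}$ for
$\psi$ and $\phi$ in the same basis $B_t$. For $\phi=1$ this is
evaluation at $x=0$. For members of pairs, $\psi\phi^*$ is an even
power $s^{2j}$ times $1$ or $v^{\pm2}$, up to the sign in $\phi^*$.
Even functions of $x$ have no residue. Since
$v^{\pm2}=\cosh x\pm\sinh x$ and $\sinh x\,dx=s\,ds$, we get
$\Res s^{2j}v^{\pm2}dx=\pm\delta_{j,-1}$, as required. Finally, for
$\psi=1$ and odd $j\geq1$, use $v^{\pm1}dx=ds\pm\frac12s\,dx$ to see
that $\Res s^{-j-2}v^{\pm1}dx=0$.
\end{proof}

\section{The Grothendieck-Witt ring}
\label{sec_gw}

We can now combine the Witt class and the $K$-theory class of a
product. Let $H:K_t\to\GW^i(X,\O(t))$ be the hyperbolic map, and let
$\HH=\langle1,-1\rangle\in\GW(k)$. We need the exact sequence
\begin{equation}
\label{eqn_seq}
\GW^{i-1}(X,\O(t))\xrightarrow{F}K_t\xrightarrow{H}
\GW^i(X,\O(t))\to\W^i(X,\O(t))\to0
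\end{equation}
of \cite[Thm.~2.6]{Wa} and \cite[Thm.~6.1]{S}, and the standard
identities
\begin{equation}
\label{eqn_hyp}
F(H(y))=y+(-1)^i\bar y,\qquad\xi\cdot H(y)=H(F(\xi)\,y).
\end{equation}
The next statement gives the additive structure in our basis; compare
\cite{HX}.

\begin{prop}
\label{prop_add}
The group $\GW^i(X,\O(t))$ is the direct sum of one summand
$\Z\cdot H(\beta_I)$ for each pair $\{I,\bar I\}$ of distinct
$d$-subsets of $B_{t,n}$, and one summand for each even $\Lambda$ with
$t(\Lambda)=t$. The latter is
\[ \GW(k)\cdot\sigma_\Lambda,\qquad
\Z/2\cdot HF(\sigma_\Lambda),\qquad
\Z\cdot HF(\sigma_\Lambda),\qquad0, \]
according as $|\Lambda|-i\equiv0,1,2,3\pmod4$. If $i$ and $d(n-d)$ are
even, then an element of this group is determined by its Witt class and
its image under $F$.
\end{prop}
\begin{proof}
By Theorem~\ref{thm_bc} and (\ref{eqn_seq}) in degree $i-1$, the image
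of the first map in (\ref{eqn_seq}) is spanned by the elements
$y-(-1)^i\bar y$ and the $F(\sigma_\Lambda)$ with
$|\Lambda|\equiv i-1$. The bar involution multiplies
$F(\sigma_\Lambda)$ by $(-1)^{|\Lambda|}$. By
Proposition~\ref{prop_forget}, the image of $H$ therefore has a summand
$\Z$ for each pair $\{I,\bar I\}$, and a summand $\Z$, $\Z/2$, $\Z$, or
$0$ for each $\Lambda$ in the four cases. The decomposition follows
from Theorem~\ref{thm_bc}, the identity
$\HH\,\sigma_\Lambda=HF(\sigma_\Lambda)$, and the exact sequence
$0\to\Z\,\HH\to\GW(k)\to\W(k)\to0$.

An element of $\GW(k)$ is determined by its rank and its Witt class. So
the elements with trivial Witt class and trivial image under $F$ are
exactly those in the summands $\Z/2$. If $d(n-d)$ is even, then all
even diagrams have even weight, and no such summands occur for even
$i$.
\end{proof}

When $d(n-d)$ is odd, these two invariants determine a class only up to
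the summands $\Z/2$. In this case we make a specific choice. We take
$\sigma_\lambda$ to be the restriction of the class of the same name on
$\Gr(d,k^{n+1})$, and put
$\sigma_{(\hook,\lambda)}=\sigma_\hook\,\sigma_\lambda$. By
Theorem~\ref{thm_giambelli} and Proposition~\ref{prop_forget} this
changes neither invariant, so Proposition~\ref{prop_add} still holds.

In the coefficients $m^L_{IJ}$ we let a partition $\lambda$ stand for
the ordered subset of $B_0$ in (\ref{eqn_beta}). These are all the
$d$-subsets of $B_0$ with $I=\bar I$.

\begin{thm}
\label{thm_gw}
In the total Grothendieck-Witt ring of $X$ we have
\begin{equation}
\label{eqn_gw}
\sigma_\lambda\,\sigma_\mu=
\sum_{\nu\subset a\times b}\Big(c^\nu_{\lambda\mu}+
\frac{m^\nu_{\lambda\mu}-c^\nu_{\lambda\mu}}{2}\,\HH\Big)\sigma_\nu
+\sum_L m^L_{\lambda\mu}\,H(\beta_L).
\end{equation}
The last sum has one term for each pair $\{L,\bar L\}$ of distinct
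$d$-subsets of $B_0$, and the fractions are integers. Furthermore
$\sigma_{(\theta,\lambda)}=\sigma_\theta\,\sigma_\lambda$, and the
relations (\ref{eqn_frames}) hold in this ring.
\end{thm}
\begin{proof}
Suppose first that $d(n-d)$ is even. The Laurent polynomial
$\beta_\lambda\beta_\mu$ is invariant under the bar involution, so
\[ \beta_\lambda\,\beta_\mu=\sum_\nu m^\nu_{\lambda\mu}\,\beta_\nu
+\sum_Lm^L_{\lambda\mu}\,(\beta_L+\bar\beta_L). \]
In $A$ we have $\beta_\nu=0$ for $\nu_1>b$, since $[j]=0$ for
$j\geq n-1$. Consider
$\xi=\sigma_\lambda\sigma_\mu-\sum_Lm^L_{\lambda\mu}H(\beta_L)$. Its
image under $F$ is $\sum m^\nu_{\lambda\mu}\beta_\nu$. Its Witt class
is $\sum c^\nu_{\lambda\mu}\sigma_\nu$ by Theorem~\ref{thm_witt}. By
Proposition~\ref{prop_add}, $\xi=\sum q_\nu\sigma_\nu$, where
$q_\nu\in\GW(k)$ has rank $m^\nu_{\lambda\mu}$ and Witt class
$c^\nu_{\lambda\mu}$. This proves (\ref{eqn_gw}) and the integrality.

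The identity $\sigma_{(\theta,\lambda)}=\sigma_\theta\sigma_\lambda$
holds in the Witt ring and after applying $F$, hence it holds. The same
argument applies to the first two relations in (\ref{eqn_frames}).
Indeed, $X_\col$ and $X_\row$ are zero loci of sections of $S^\vee$ and
$Q$. The resolutions for the doubled diagrams of $(1^a)$ and $(b)$ are
the zero loci $\{S\subset k^{n-2}\}$ and $\{k^2\subset S\}$, possibly
empty, of sections of $S^\vee\oplus S^\vee$ and $Q\oplus Q$. So
(\ref{eqn_grr}) gives $F(\sigma_\col)^2=F(\sigma_{(1^a)})$ and
$F(\sigma_\row)^2=F(\sigma_{(b)})$.

If $d(n-d)$ is odd, restrict (\ref{eqn_gw}) from $\Gr(d,k^{n+1})$ to
$X$. We only have to check that the classes $\sigma_\nu$ with
$\nu_1=b+1$ restrict to zero. Such a class is supported on the
subspaces containing a fixed line. After translation by an element of
$\operatorname{SL}_{n+1}(k)$, which does not change the class, this line
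is not in $k^n$. The support is then disjoint from $X$.

Finally, the proof of the last two relations in (\ref{eqn_frames})
applies to Grothendieck-Witt groups without change.
\end{proof}

By (\ref{eqn_hyp}), any product with a generator $H(\beta_I)$ is
computed by Lemma~\ref{lemma_res}. To return to the generators of
Proposition~\ref{prop_add}, one reduces modulo $x^n$ and uses
$H(\bar y)=(-1)^iH(y)$, together with $HF(\sigma_\Lambda)=0$ for
$|\Lambda|\equiv i-1\pmod 4$. Theorem~\ref{thm_gw} therefore completes
the multiplication table.

\begin{example}
Terms of higher codimension do appear in the Grothendieck-Witt ring.
On $X=\Gr(4,k^{10})$, Theorem~\ref{thm_witt} gives
$\sigma_{(1)}^5=5\,\sigma_{(3,2)}$ in the Witt ring, in codimension
$20$. In the Grothendieck-Witt ring, the coefficient of the point class
$\sigma_{(3,3)}$, of codimension $24$, thus has Witt class zero. Since
$\omega_X=\O(-10)$, its rank is the Euler characteristic of
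$\beta_{(1)}^5\otimes\O(-5)$. Here
\[ \beta_{(1)}=\O(1)+\O(-1)-4\,(S+S^\vee)+S\otimes S^\vee+14 .\]

Every weight $\alpha$ of $\beta_{(1)}^5$ satisfies
$\alpha_1+\dots+\alpha_j-\alpha_{j+1}-\dots-\alpha_4\leq10$ for
$j=1,2,3$. By Bott's theorem, a dominant weight contributes only if
$\alpha_j\geq j+1$ and $\alpha_{j+1}\leq j-5$ for some $0\leq j\leq4$,
where conditions on $\alpha_0$ and $\alpha_5$ are omitted. This leaves
only $\O(5)$ and $\O(-5)$, and each contributes $1$. The coefficient of
the point class is therefore $\HH$.
\end{example}

We end with two questions. Is there a cancellation-free tableau formula
for the integers $m^L_{IJ}$? And do the results of
Section~\ref{sec_pont}, which hold over any variety, lead to a
description of the full twisted Witt ring of every partial flag variety
of type~A?

\begin{thebibliography}{99}

\bibitem{A} A.~Ananyevskiy, \emph{The special linear version of the
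projective bundle theorem}, Compos. Math. \textbf{151} (2015).

\bibitem{BC} P.~Balmer and B.~Calm\`es, \emph{Witt groups of Grassmann
varieties}, J. Algebraic Geom. \textbf{21} (2012).

\bibitem{BC2} P.~Balmer and B.~Calm\`es, \emph{Bases of total Witt
groups and lax-similitude}, J. Algebra Appl. \textbf{11} (2012).

\bibitem{CH} B.~Calm\`es and J.~Hornbostel, \emph{Push-forwards for
Witt groups of schemes}, Comment. Math. Helv. \textbf{86} (2011).

\bibitem{DP} L.~Darondeau and P.~Pragacz, \emph{Universal Gysin
formulas for flag bundles}, Internat. J. Math. \textbf{28} (2017).

\bibitem{FS} J.~Fasel and V.~Srinivas, \emph{Chow-Witt groups and
Grothendieck-Witt groups of regular schemes}, Adv. Math. \textbf{221}
(2009).

\bibitem{FM} L.~Feh\'er and \'A.~Matszangosz, \emph{Real solutions of a
problem in enumerative geometry}, Period. Math. Hungar. \textbf{73}
(2016).

\bibitem{GN} S.~Gille and A.~Nenashev, \emph{Pairings in triangular
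Witt theory}, J. Algebra \textbf{261} (2003).

\bibitem{HX} T.~Huang and H.~Xie, \emph{The connecting homomorphism for
Hermitian $K$-theory}, preprint, 2023.

\bibitem{M} I.~G. Macdonald, \emph{Symmetric functions and Hall
polynomials}, second ed., Oxford University Press, 1995.

\bibitem{PW} I.~Panin and C.~Walter, \emph{Quaternionic Grassmannians
and Borel classes in algebraic geometry}, St. Petersburg Math. J.
\textbf{33} (2022).

\bibitem{S} M.~Schlichting, \emph{Hermitian $K$-theory, derived
equivalences and Karoubi's fundamental theorem}, J. Pure Appl. Algebra
\textbf{221} (2017).

\bibitem{Wa} C.~Walter, \emph{Grothendieck-Witt groups of triangulated
categories}, preprint, 2003.

\bibitem{We1} M.~Wendt, \emph{Chow-Witt rings of Grassmannians},
Algebr. Geom. Topol. \textbf{24} (2024).

\bibitem{We2} M.~Wendt, \emph{Oriented Schubert calculus in Chow-Witt
rings of Grassmannians}, Contemp. Math. \textbf{745}, Amer. Math. Soc.,
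2020.

\bibitem{Z1} M.~Zibrowius, \emph{Witt groups of complex cellular
varieties}, Doc. Math. \textbf{16} (2011).

\bibitem{Z2} M.~Zibrowius, \emph{$KO$-rings of full flag varieties},
Trans. Amer. Math. Soc. \textbf{367} (2015).

\end{thebibliography}

\end{document}
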